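# Hurwitz–Brill–Noether theory over an arbitrary base curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be any smooth projective complex curve. We prove that, for degree $k$ covers $f:C\to B$ of large genus, the direct image map from the universal Picard stack to the stack of rank $k$ bundles on $B$ is smooth at every line bundle on a general cover. We deduce the dimension, smoothness, closure and nonemptiness of all Harder–Narasimhan strata of $\operatorname{Pic}(C)$. Over a very general elliptic curve we obtain these conclusions in every genus and degree, and we determine $\dim W^r_d(C)$ for all $r$ and $d$.

## 1. Introduction

Fix a smooth projective complex curve $B$ of genus $h$ and an integer $k\ge2$. Let $H$ be the Hurwitz stack of simply branched degree $k$ covers $f:C\to B$ of genus $g$ with monodromy $S_k$. It is smooth and irreducible [GK, GHS, Bu]. Let $\mathcal P\to H$ be the universal Picard stack of degree $d$, and consider

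$$u:\mathcal P\to \operatorname{Bun},\qquad (f,L)\mapsto f_*L .$$

Here $\operatorname{Bun}$ is the stack of rank $k$ bundles on $B$ of the appropriate degree. For a substack $Z\subset\operatorname{Bun}$, let $W^Z(f)\subset \operatorname{Pic}^d(C)$ be its preimage. For example, $W^r_d(C)$ is the preimage of $\{E: h^0(E)\ge r+1\}$.

### Known results

For $B=\mathbb P^1$ the theory is well developed; see [Vo]. Pflueger [Pf] and Jensen–Ranganathan [JR] computed $\dim W^r_d(C)$. Cook-Powell and Jensen [CPJ1, Conjecture 1.2] conjectured the closure relations, smoothness, dimension and irreducibility of the loci where $f_*L$ has a given splitting type. H. Larson [La] proved the first three statements (see also [CPJ2]), and Larson–Larson–Vogt [LLV] proved the fourth.

Much less is known when $h\ge1$.

* For $h=1$, Knutsen and Lelli-Chiesa [KL] settled the case of pencils, recovering in part a result of Kemeny [Ke].
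* Deopurkar–Patel [DP] and Coskun–Larson–Vogt [CLV1] studied the single bundle $f_*\mathcal O_C$.
* Coskun–Larson–Vogt [CLV2] proved that $f_*L$ is semistable when both $f$ and $L$ are general.

### New results

Put $g_0=(kh+1)(6k+7)^{\lfloor k/2\rfloor}$.

**Theorem A.** *Let $B$ be any curve and let $g\ge g_0$. Then $u$ is smooth at every point of $\mathcal P$ lying over a dense open subset of $H$.*

*Consequently, if $Z\subset \operatorname{Bun}$ is locally closed of pure codimension $c$, then for general $f$ the scheme $W^Z(f)$ is empty or of pure codimension $c$. It is smooth, reduced, normal or Cohen–Macaulay whenever $Z$ is.*

In particular, over general covers the universal $W^r_d$ is smooth over the corresponding rank $k$ Brill–Noether locus of $B$.

The matching existence theorem holds for every cover, in every genus.

**Theorem B.** *Let $Z\subset\operatorname{Bun}$ be closed, irreducible, of codimension $c$, and stable under tensoring with $\operatorname{Pic}^0(B)$. Then $W^Z(f)\neq\emptyset$ for every degree $k$ cover $f:C\to B$ by a smooth connected curve of genus at least $h+c$.*

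Over a base of positive genus, Harder–Narasimhan types replace splitting types. Let $\tau=((r_i,d_i))_i$ be the type of some rank $k$ bundle on $B$, listed by decreasing slope. The stratum $S_\tau\subset \operatorname{Bun}$ is smooth and irreducible of codimension

$$|\tau|=\sum_{i<j}\bigl(r_jd_i-r_id_j+r_ir_j(h-1)\bigr).$$

Write $W^\tau(f)$ for its preimage.

**Theorem C.** *Assume either*

1. *$B$ is arbitrary and $g\ge g_0$; or*
2. *$B$ is elliptic with transcendental $j$-invariant, and $g,k\ge2$ are arbitrary.*

*For general $f\in H$, the locus $W^\tau(f)$ is nonempty if and only if $|\tau|\le g-h$. It is then smooth of pure dimension $g-|\tau|$, and its closure is the preimage of $\overline{S_\tau}$.*

This extends parts (1)–(3) of the Cook-Powell–Jensen conjecture to bases of positive genus. Write $\rho=g-(r+1)(g-d+r)$.

**Theorem D.** *Let $B$ be elliptic, assume (1) or (2), and let $f\in H$ be general. For $r\geq 0$ and $d\le g-1$, the locus $W^r_d(C)$ is nonempty if and only if $\rho\ge0$ or $d\ge (r+1)k$. In that case*

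$$\dim W^r_d(C)=\max\{\rho,\ d-(r+1)k+1\}.$$

Serre duality gives the range $d>g-1$. For $r=1$ the formula agrees with [KL].

Some lower bound on $g$ is necessary in Theorem A. For $h\ge2$, smoothness forces $\dim H+g\ge k^2(h-1)+1$. Our bound is linear in $h$, but is presumably far from optimal in $k$. We do not address irreducibility of the strata.

### Method

A failure of smoothness is witnessed by a Higgs field on $f_*L$. We specialize $C$ to a cyclic cover with pairs of points identified. The Higgs field then splits into $k$ bands, indexed by the Galois group, and we force these to vanish in turn.

Several ingredients have precedents. The cotangent formulation and the use of a genus-independent constant in §5 follow [La]. Extracting extra vanishing from deformations of the curve goes back to Arbarello–Cornalba [AC]. Nodal cyclic covers are used in [CLV1], and §6 is in the spirit of the tropical proof of the Gieseker–Petri theorem [JP].

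## 2. Obstructions

Let $E=f_*L$. The cotangent space to $\operatorname{Bun}$ at $E$ is $H^0(\operatorname{End}E\otimes K_B)$. An **obstruction** at $(f,L)$ is a nonzero element $\varphi$ of this space that annihilates the image of $du$. Both stacks are smooth, so $u$ is smooth at $(f,L)$ exactly when there is no obstruction.

At the geometric generic point of $B$, the bundle $E$ is a sum of $k$ lines, one for each sheet. So $\varphi$ is a matrix $(\varphi_{ij})$. The diagonal rational endomorphisms of $E$ are the rational functions on $C$.

Let $\vartheta$ be a local generator of the algebra $f_*\mathcal O_C$. If $\varphi$ has zero diagonal, there is a unique rational $a$ with zero diagonal and $[\vartheta,a]=\varphi$, namely

$$a_{ij}=\varphi_{ij}/(\vartheta_i-\vartheta_j).\tag{2.1}$$

**Lemma 2.1.** *An obstruction has zero diagonal, and $a$ is regular wherever $\vartheta$ is a generator.*

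*Proof.* Fix $q\in B$ and let $\epsilon^2=0$. For a rational function $\eta$ on $C$, regluing $L$ over $q$ by $1+\epsilon\eta$ deforms $L$. Hence $\operatorname{Res}_q\operatorname{tr}(\varphi\eta)=0$ for all such $\eta$, so the diagonal vanishes.

Now suppose $\vartheta$ generates at $q$, and let $\xi\in\operatorname{End}(E_q)$ be any endomorphism of the stalk. The algebra $\mathcal O_q[\epsilon][\vartheta+\epsilon\xi]$ is free of rank $k$, and $E_q[\epsilon]$ is free of rank one over it. Write $\xi=\xi_0+[\eta,\vartheta]$ with $\xi_0,\eta$ rational and $\xi_0$ diagonal. Then

$$\vartheta+\epsilon\xi=(1+\epsilon\eta)(\vartheta+\epsilon\xi_0)(1+\epsilon\eta)^{-1}.$$

So $1+\epsilon\eta$ glues this algebra and module to the trivial deformation over $B\smallsetminus q$. The result is a deformation of $(f,L)$. Its class in $H^1(\operatorname{End}E)$ is, up to sign, the principal part of $\eta$ at $q$. Therefore

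$$0=\operatorname{Res}_q\operatorname{tr}([\vartheta,a]\eta)=\operatorname{Res}_q\operatorname{tr}(a[\eta,\vartheta])=\operatorname{Res}_q\operatorname{tr}(a\xi).$$

As $\xi$ is arbitrary, $a$ is regular at $q$. ∎

## 3. Nodal cyclic covers

Let $Y\to B$ be a smooth connected cyclic cover with group $G=\langle\sigma\rangle$ of order $k$. A **node of type $s$**, for $1\ne s\in G$, is a pair of points $(x,sx)$ in an unramified fibre. A **configuration** $\mathcal N$ is a finite set of nodes in distinct fibres. Identifying each pair gives an integral cover $X_{\mathcal N}\to B$ of arithmetic genus $p(\mathcal N)=g(Y)+|\mathcal N|$.

For a line bundle $L$ on $Y$, a rational Higgs field on its direct image has the form

$$(\varphi v)(y)=\sum_{\gamma\in G}\psi_\gamma(y)\,v(\gamma y).$$

We call $\psi_\gamma$ a **band**. It is a rational section of $L\otimes\gamma^*L^{-1}\otimes K_Y$, and it gives the matrix entry in row $y$ and column $\gamma y$.

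Near a node $(x,sx)$, number the sheets so that $x$ and $sx$ lie on sheets $1$ and $2$. Choose a coordinate $t$ on $B$ centred under the node, and trivialize $L$ on each sheet. The entries of $\varphi$ become functions of $t$.

**Definition.** A **null datum** on $\mathcal N$ is a pair $(L,\varphi)$ with $\varphi\neq0$ satisfying the following conditions. The band of the identity is zero, and all bands are regular outside the fibres of the nodes. At each node, $\varphi_{12}$ and $\varphi_{21}$ are regular and vanish at $t=0$, and one of two alternatives holds.

* The node is **split**: all entries are regular.
* The node is **glued**, with a parameter $\lambda\in\mathbb P^1$: the only possible poles are simple poles of $\varphi_{l1}$ and $\varphi_{l2}$ for $l\ge3$, and

$$\varphi_{1l}(0)=\lambda\varphi_{2l}(0),\qquad \operatorname{Res}\varphi_{l2}=-\lambda\operatorname{Res}\varphi_{l1}\qquad(l\ge3),\tag{3.1}$$

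$$\varphi_{12}'(0)=-\lambda^2\varphi_{21}'(0).\tag{3.2}$$

For $\lambda=\infty$, these equations mean that the quantities multiplying $\lambda$ or $\lambda^2$ vanish. Exchanging the two sheets replaces $(s,\lambda)$ by $(s^{-1},\lambda^{-1})$.

**Proposition 3.1.** *Suppose $\mathcal N$ contains a node of type $\sigma$. Let $g=p(\mathcal N)$, and let $U\subset H$ be dense and open. Then $X_{\mathcal N}\to B$ is the special fibre of a family over $R=\mathbb C[[\epsilon]]$ with generic fibre in $U$. After scaling, any obstruction on the geometric generic fibre specializes to a null datum on $\mathcal N$.*

*Proof.* Over small discs around the branch values, perturb the local equations $z^m=t$ and $z^2=t^2$ to simply branched smooth covers, and patch with the unchanged cover outside. The new monodromy group contains the $k$-cycle coming from $Y$. It also contains a transposition of adjacent sheets, coming from the node of type $\sigma$. So it is $S_k$. Thus $X_{\mathcal N}$ lies in the closure of $H$, hence of $U$, in the stack of finite flat covers of $B$. This gives the family.

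After a finite extension of $R$, the line bundle and the obstruction are defined over its fraction field. Extend the line bundle to a coherent sheaf, and let $\mathcal E$ be the double dual of its direct image. This is a vector bundle on the regular surface $B_R$, and a module over the algebra of the cover. Its special fibre $E$ is therefore the direct image of a torsion-free sheaf of rank one on $X_{\mathcal N}$. Such a sheaf consists of the sections of a line bundle $L$ on $Y$, subject at some of the nodes to a condition $v_1(0)=\lambda v_2(0)$ with $\lambda\in\mathbb C^*$.

Scale the obstruction so that it extends to $\mathcal E$ with nonzero reduction $\varphi$. Its diagonal vanishes. Duality for $Y\to B$ shows that its bands are regular away from the nodal fibres.

The fibres of $X_{\mathcal N}\to B$ are curvilinear, so near each point of the special fibre the algebra of the family has a generator $\vartheta$. The matrix $a$ of (2.1) is regular on the generic fibre by Lemma 2.1. It is regular at the generic point of the special fibre, where the cover is étale. So it is regular, by normality. At a node, $\vartheta_1-\vartheta_2$ has a simple zero.

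If no gluing condition is imposed at the node, then $\varphi$ and $a$ have regular entries, and the node is split.

Otherwise, let $b$ be either $\varphi$ or $a$. It preserves the lattice $\{v:v_1(0)=\lambda v_2(0)\}$. In the standard basis $(e_i)$, apply $b$ to $e_l$ for $l\ge3$, to $te_1$ and $te_2$, and to $\lambda e_1+e_2$. This gives the stated bounds on poles and the relations (3.1). Since $b$ has zero diagonal, it also shows that $b_{12},b_{21}$ are regular with $b_{12}(0)=\lambda^2b_{21}(0)$. Taking $b=a$ and using

$$\varphi_{12}=(\vartheta_1-\vartheta_2)a_{12},\qquad \varphi_{21}=-(\vartheta_1-\vartheta_2)a_{21}$$

gives the vanishing at $t=0$ and (3.2). ∎

The **total order** of a section on a set of points is its number of zeros there minus its number of poles.

**Lemma 3.2.** *Let $\varphi\ne0$ have zero diagonal and satisfy the conditions at a node of type $s$. Suppose every coset of $\langle s\rangle$ contains some $\gamma$ with $\psi_\gamma=0$. Then some nonzero band has nonnegative total order on the fibre of the node.*

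*Proof.* The split case is clear. In the glued case we may assume $\lambda\neq\infty$, by symmetry. Choose $\gamma$ with $\psi_\gamma\ne0$ and $\psi_{\gamma s^{-1}}=0$. Then $\psi_\gamma(x)=0$: this is part of the definition if $\gamma=s$, and follows from the first relation in (3.1) otherwise. The second relation removes the possible pole of $\psi_\gamma$ in column $2$. So $\psi_\gamma$ has at least one zero and at most one simple pole on the fibre. ∎

## 4. Proof of Theorem A

Choose distinct points $q,q'\in B$ and a $k$-th root of $\mathcal O(q+(k-1)q')$. The resulting cyclic cover $Y$ is totally ramified over $q$ and $q'$, and has genus $kh$.

For $1\in V\subset G$, call a configuration **$V$-good** if it has no null datum with $\psi_\gamma=0$ for all $\gamma\in V$. Every configuration is $G$-good. We want a $\{1\}$-good one.

Twisting by pullbacks from $B$, we may assume $0\le\deg L<k$. So for fixed types of nodes, the conditions on configurations considered below are constructible, compatibly with extension of the algebraically closed ground field. To prove that one holds for general complex configurations, it suffices to check it on a set of points over an extension field that lies in no proper closed subset defined over $\mathbb C$.

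We use the Puiseux field $K=\bigcup_n\mathbb C((\epsilon^{1/n}))$, with $|\epsilon|<1$. A line bundle on $Y_K$ extends to the constant model over the valuation ring. This gives a Gauss norm $\|\psi\|$ on rational sections. A section of norm one has a nonzero reduction $\bar\psi$, whose divisor is the specialization of the divisor of $\psi$.

Put $\Lambda=\bigcup_n\mathbb C[[\epsilon^{1/n}]][[t]]$. On a residue disc with coordinate $t$, a section of norm at most one is an element of $\Lambda$ divided by the monic polynomial defining its poles. A section with no zeros or poles on the disc is a constant times a unit of $\Lambda$. These facts follow from Weierstrass preparation.

If a node specializes into an unramified fibre containing no other node, its conditions pass to the reduction, with $\lambda$ replaced by $\bar\lambda\in\mathbb P^1(\mathbb C)$.

### Adding a node preserves goodness

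**Lemma 4.1.** *Suppose $\mathcal N$ is $V$-good and $V$ meets every coset of $\langle s\rangle$. Then $\mathcal N$ together with one general node of type $s$ is $V$-good.*

*Proof.* Choose a formal coordinate $z$ at a totally ramified point, on which $G$ acts by $k$-th roots of unity. Place the new node at the $K$-point $z=\epsilon$. Suppose there is a null datum whose bands vanish on $V$, and scale it so that $\max\|\psi_\gamma\|=1$. Its reduction satisfies the conditions at the nodes of $\mathcal N$. We show that the reduction is regular at $z=0$, contradicting $V$-goodness.

Write $\psi_\gamma=F_\gamma(z)\,dz$. Weierstrass division gives

$$F_\gamma=P_\gamma(z)+\sum_i\frac{b_{\gamma,i}}{z-\zeta_i\epsilon},$$

where $P_\gamma$ is an integral power series and the $\zeta_i$ are $k$-th roots of unity. It suffices to prove that all $|b_{\gamma,i}|\le|\epsilon|$.

If not, let $b$ be a residue of largest absolute value. The functions $(\epsilon/b)F_\gamma(\epsilon w)$ reduce to rational functions

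$$\bar F_\gamma(w)=\sum_i \frac{\overline{b_{\gamma,i}/b}}{w-\zeta_i},$$

not all zero. Each is regular at $0$ and vanishes at $\infty$. So each nonzero one has negative total order on the fibre $w^k=1$. But the bands $\bar F_\gamma\,dw$ satisfy the node conditions there, for the cover $w\mapsto w^k$, and they vanish for $\gamma\in V$. This contradicts Lemma 3.2. ∎

### Many nodes force a band to vanish

**Lemma 4.2.** *Let $\mathcal N$ be any configuration. Put $\delta=2p(\mathcal N)$ and $M=(k+1)(\delta+1)$. After adding $3M$ general nodes of type $s$, every null datum has $\psi_s=\psi_{s^{-1}}=0$.*

*Proof.* Let $n$ be the order of $s$. In this proof write $\psi_m$ for $\psi_{s^m}$, with $m\in\mathbb Z/n$.

A band is a section of a line bundle of degree $2g(Y)-2$, with at most two simple poles over each node of $\mathcal N$. Hence:

> $(*)$ A nonzero band has total order at most $\delta$ on any set that contains the fibres of the new nodes and avoids those of $\mathcal N$.

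If $n=2$, the band $\psi_1$ has two zeros and no pole over each new node, so it vanishes. Assume from now on that $n\ge3$.

Choose distinct unramified fibres, over points $q_1,\dots,q_M$, avoiding $\mathcal N$. In each choose a point $y$, and label the sheet through $s^jy$ by $j\in\mathbb Z/n$. Let $t$ be a coordinate at $q_i$. Choose $\alpha,\beta,\omega\in K$ in the open unit disc with all three mutual distances equal to $\ell_i=|\epsilon|^i$. The $i$-th **cluster** consists of three nodes:

* sheets $1,2$ are joined at $t=\alpha$ and at $t=\beta$;
* sheets $0,1$ are joined at $t=\omega$.

These choices are Zariski dense in $Y_K^{3M}$, so it suffices to treat them. Suppose a null datum has $\psi_1\neq0$ or $\psi_{-1}\ne0$.

**Step 1: the gluing parameters.** On the fibre of a new node $(x,sx)$, the band $\psi_1$ vanishes at $x$, and its only possible pole is a simple one at $s^{-1}x$. Likewise $\psi_{-1}$ vanishes at $sx$, with a possible simple pole at $s^2x$.

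Call a cluster *exact* for one of these two bands if its divisor over the residue disc of $q_i$ consists of precisely these three zeros and three poles. By $(*)$, a nonzero $\psi_{\pm1}$ is exact at all but at most $\delta$ clusters.

In a cluster exact for $\psi_1$, the poles show that each node is glued with $\lambda\ne\infty$. The zeros are simple, so (3.2) gives $\lambda\ne0$ and $\psi_{-1}\ne0$. The same reasoning applies with the two bands exchanged. So both bands are nonzero, and at least $M-2\delta$ clusters are exact for both. Call these clusters *regular*.

Put $A=(\|\psi_1\|/\|\psi_{-1}\|)^{1/2}$. In a regular cluster,

$$-\frac{\varphi_{12}}{\varphi_{21}}=U(t)(t-\omega),\qquad -\frac{\varphi_{01}}{\varphi_{10}}=\frac{\widetilde U(t)}{(t-\alpha)(t-\beta)}.$$

Here $U$ and $\widetilde U$ are units of $\Lambda$ times constants of absolute value $A^2$. By (3.2), the values of these ratios at the nodes are the squares of the gluing parameters. In particular

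$$\lambda_\alpha^2-\lambda_\beta^2=U(\alpha)(\alpha-\beta)+(U(\alpha)-U(\beta))(\beta-\omega)$$

has absolute value $A^2\ell_i$. It follows that

$$|\lambda_\alpha|=|\lambda_\beta|=|\lambda_\alpha-\lambda_\beta|=A\ell_i^{1/2},\qquad |\lambda_\omega|=A/\ell_i.\tag{4.1}$$

**Step 2: rescaling the bands.** Fix any cluster, regular or not. For $w\in K^*$ define an $n\times n$ matrix $\varphi^w$ with zero diagonal by

$$\varphi^w_{j,j+m}=w^m\varphi_{j,j+m}\qquad(1\le m\le n-1).$$

Let $\Lambda_w\subset\Lambda^n$ be the set of vectors $v$ satisfying $v_j=w\lambda v_{j+1}$ at each glued node of the cluster, where the node joins sheets $j,j+1$ and has parameter $\lambda$.

The matrix $\varphi^w$ satisfies (3.1) with $w\lambda$ in place of $\lambda$, and its $2\times2$ block at each node vanishes there. So for $v\in\Lambda_w$, the vector $\varphi^wv$ has no poles and satisfies the same gluing conditions. Define

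$$\nu_j(w)=\min\{\operatorname{ord}_{t=0}\bar v_j : v\in\Lambda_w\}.$$

These numbers are finite, and they are zero for $j\notin\{0,1,2\}$.

After removing at most $n-2$ points, the positive real line is a union of at most $n-1$ open intervals, on each of which a single $m\in\{1,\dots,n-1\}$ maximizes $|w|^m\|\psi_m\|$. Fix such an interval $I$ and its index $m$. Let $\bar\psi_m$ be the reduction of $\psi_m$ after scaling to norm one.

For $|w|\in I$, scale $\varphi^w$ to have norm one. It then preserves $\Lambda_w$, and only the band $m$ survives in its reduction. Hence

$$\operatorname{ord}_{s^jy}\bar\psi_m\ \ge\ \nu_j(w)-\nu_{j+m}(w)\qquad(j\in\mathbb Z/n).\tag{4.2}$$

The right sides sum to zero, and $\bar\psi_m$ is regular at the other points over $q_i$. So the total order $o_i$ of $\bar\psi_m$ over $q_i$ is nonnegative for every cluster. By $(*)$, $\sum_i o_i\le\delta$.

If $o_i=0$, all the inequalities (4.2) are equalities. In that case $\nu_j(w')-\nu_j(w)$ is invariant under $j\mapsto j+m$ whenever $|w|,|w'|\in I$.

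**Step 3: each regular cluster forces a zero.** For a regular cluster put $T_i=\ell_i^{1/2}/A$. We claim that

$$\nu_2(w)=0\iff |w|\le T_i.\tag{4.3}$$

Suppose $v\in\Lambda_w$ and $v_2$ is a unit. By (4.1),

$$\ell_i\ge|v_1(\alpha)-v_1(\beta)|=|w|\,|\lambda_\alpha v_2(\alpha)-\lambda_\beta v_2(\beta)|=|w|A\ell_i^{1/2}.$$

Conversely, suppose $|w|\le T_i$. Take $v_2=1$. Let $v_1$ be the linear polynomial with values $w\lambda_\alpha,w\lambda_\beta$ at $\alpha,\beta$, and let $v_0=w\lambda_\omega v_1(\omega)$. By (4.1), $v_1$ is integral, $|v_1(\omega)|\le\ell_i$, and $|v_0|\le1$. This proves (4.3).

Now suppose $T_i\in I$. Choose $|w|<T_i<|w'|$ in $I$, and put $D_j=\nu_j(w')-\nu_j(w)$. Then $D_2>0$ by (4.3). Multiplying $v_1$ by $w/w'$ and $v_2$ by $(w/w')^2$ maps $\Lambda_w$ into $\Lambda_{w'}$ and fixes $v_0$. Hence $D_0\le0$. So $D_j$ can be positive only for $j=1,2$.

If $o_i=0$, then $D_{2+m}=D_{2-m}=D_2>0$. This forces $m\equiv-1$ and $m\equiv1\pmod n$, which is impossible for $n\ge3$. Thus $o_i\ge1$.

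Each interval $I$ therefore contains at most $\delta$ of the numbers $T_i$. These numbers are distinct, because $A$ does not depend on $i$. We obtain

$$M-2\delta\le(n-1)\delta+(n-2),$$

contradicting $M=(k+1)(\delta+1)$. ∎

### Conclusion

Let $V_a=\{\sigma^j:|j|\le a\}$. The empty configuration is $V_{\lfloor k/2\rfloor}$-good.

Suppose $\mathcal N$ is $V_a$-good with $a\ge1$, and add $3M$ general nodes of type $\sigma^a$. The set $V_a$ meets every coset of $\langle\sigma^a\rangle$, so repeated use of Lemma 4.1 shows that the new configuration is $V_a$-good. By Lemma 4.2, it is then $V_{a-1}$-good.

This step multiplies $2p(\mathcal N)+1$ by $6k+7$. We therefore reach a $\{1\}$-good configuration of arithmetic genus at most $g_0$, containing nodes of type $\sigma$. Lemma 4.1, with $V=\{1\}$ and $s=\sigma$, gives one in every larger genus.

The set of covers in $H$ admitting an obstruction is constructible. By Proposition 3.1 it contains no dense open set, so it is not dense. This proves the smoothness assertion.

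Over the resulting open set, $u^{-1}(Z)$ inherits the codimension and the listed local properties of $Z$. In characteristic zero these pass to its general fibre over $H$. Theorem A follows. ∎

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $E$ be any rank $k$ bundle on $B$. There are arbitrarily large $g$ for which a general $f\in H$ has a line bundle $L$ with $f_*L\cong E$.*

*Proof.* Take a line bundle $N$ of large degree and a general $\vartheta\in H^0(\operatorname{End}E\otimes N)$. The discriminant hypersurface in the space of matrices is reduced. By Bertini, the discriminant of $\vartheta$ has simple zeros, so its spectral cover $f:C\to B$ is smooth and simply branched. By the spectral correspondence [BNR], $E=f_*L$ for a line bundle $L$, and

$$f_*\mathcal O_C=\mathcal O\oplus N^{-1}\oplus\dots\oplus N^{1-k}.$$

Thus $C$ is connected, and its genus grows with $\deg N$.

By simple branching, a nontrivial intermediate cover of $B$ would be étale. It would give a subsheaf of $f_*\mathcal O_C$ of degree zero and rank at least two, which is impossible. So the monodromy group is primitive and contains a transposition. Hence $f\in H$.

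Let $n=h^0(\operatorname{End}E\otimes K_B)$. Choose a finite subset of $B$ such that every nonzero Higgs field on $E$ is nonzero at $n$ or more of its points. For $\deg N$ large, $\vartheta$ can take arbitrary values on this set. So for each $\varphi\ne0$, the equation $\operatorname{tr}(\varphi\vartheta)=0$ imposes at least $n$ conditions on $\vartheta$. Since these $\varphi$ form a projective space of dimension $n-1$, a general $\vartheta$ satisfies none of the equations.

It follows that no nonzero Higgs field has zero diagonal. By the first paragraph of the proof of Lemma 2.1, deformations of $L$ alone surject onto deformations of $E$. The map $\mathcal P\to H\times\operatorname{Bun}$ is therefore smooth, hence open, near $(f,L)$. Its image contains $(f',E)$ for general $f'$. ∎

Now let $Z$ be as in Theorem B, and let $e$ be the degree of the bundles in $\operatorname{Bun}$. The ring $H^*(\operatorname{Bun},\mathbb Q)$ is generated by the Künneth components of the Chern character of the universal bundle [AB, HS]. Fix a polynomial in these generators representing $[Z]$.

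Let $f:C\to B$ be any degree $k$ cover, of genus $g$. Let $P\subset\operatorname{Pic}^d(C)$ be a connected component of a fibre of the norm map. It is a translate of an abelian variety of dimension $g-h$.

A normalized Poincaré bundle has Chern character $1+d\eta+\kappa-\eta\Theta$. Here $\eta$ is the class of a point of $C$, $\kappa$ is the mixed Künneth class, and $\Theta$ is the theta class [ACGH, Ch. VIII]. The direct image of $\kappa$ vanishes on $B\times P$, because $\det f_*L$ is constant on $P$. By Grothendieck–Riemann–Roch, the family of direct images on $B\times P$ has Chern character

$$k+e\,\eta_B-\eta_B\Theta .$$

So $[Z]$ pulls back to $a_Z\Theta^c|_P$, where **$a_Z\in\mathbb Q$ depends neither on $f$ nor on $g$**.

To see that $a_Z\ne0$, apply Lemma 5.1 to some $E\in Z$, with $g\geq g_0$. By Theorem A, for general $f$ the locus $W^Z(f)$ is nonempty of pure codimension $c$. The map $\operatorname{Pic}^0(B)\times P\to\operatorname{Pic}^d(C)$ is finite, étale and surjective, and $Z$ is invariant under twisting. Hence $W^Z(f)\cap P$ is nonempty of pure codimension $c$ in $P$. By positivity of proper intersection multiplicities [Fu, §7.1], the pullback of $[Z]$ is a nonzero effective class. So $a_Z\ne0$.

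For any cover with $g-h\ge c$, ampleness of $\Theta$ now gives $a_Z\Theta^c|_P\ne0$. Thus $P$ meets $W^Z(f)$. ∎

## 6. Elliptic bases in every genus

Let $B$ be elliptic with transcendental $j$-invariant, and let $g\ge2$. Trivialize $K_B$. An obstruction is then an endomorphism of $E=f_*L$, and its eigenvalues are constants.

**Proposition 6.1.** *Fix $d$, and let $f\in H$ be general.*

1. *No obstruction is nilpotent.*
2. *If $\deg E\le0$, every obstruction has a nonzero eigenvalue with no eigenvector in $H^0(E)$.*

*Proof.* Take $Q\in K$ with $0<|Q|<1$. There is a field isomorphism $\mathbb C\cong K$ carrying $B$ to the Tate curve $K^*/Q^{k\mathbb Z}$, since both $j$-invariants are transcendental. The statement is algebraic, so we work over $K$.

Let $Y=K^*/Q^{\mathbb Z}$ map to $B$ by $z\mapsto z^k$. Then $G=\mu_k$, and $\sigma$ is multiplication by a primitive root $\zeta$. Choose $g-1$ nodes $(x_i,\zeta x_i)$ with the $|x_i|$ distinct modulo $|Q|^{\mathbb Z}$.

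Suppose (1) or (2) fails. By constructibility it fails on a dense open set, and Proposition 3.1 gives a null datum $(L,\varphi)$ on this configuration.

The failure persists in the limit. This is clear for nilpotence. In case (2), each nonzero eigenvalue of the limit comes from a nonzero eigenvalue on the generic fibre, and an eigenvector can be scaled to have nonzero limit. So in that case every nonzero eigenvalue of $\varphi$ has an eigenvector in $H^0(Y,L)$. Also

$$\deg L-\#\{\text{glued nodes}\}=\deg E\le0.\tag{6.1}$$

If $k=2$, the only possibly nonzero band is a regular section of a degree zero line bundle, and it vanishes at a node. This is impossible, so assume $k\ge3$.

Represent sections of $L$ by analytic functions on $K^*$ satisfying $v(z/Q)=bz^{\deg L}v(z)$, for a fixed $b\in K^*$. The bands become meromorphic functions with $\psi_\gamma(z/Q)=\gamma^{-\deg L}\psi_\gamma(z)$.

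Write $|\cdot|_\varrho$ for the Gauss norm on the circle $|z|=\varrho$. For a nonzero meromorphic function $F$, the quantity $\log|F|_\varrho$ is piecewise linear in $\log\varrho$. Its left and right slopes are the order at $0$ and the pole order at $\infty$ of the normalized reduction of $F$ on that circle.

**Step 1: the norm of $\varphi$ is constant.** Put $N(\varrho)=\max_\gamma|\psi_\gamma|_\varrho$. On a given circle, rescale $z$, divide all bands by a constant of absolute value $N(\varrho)$, and reduce. This gives rational functions $F_\gamma\in\mathbb C(z)$.

The circle contains at most one nodal fibre. By Lemma 3.2, some nonzero $F_\gamma$ has nonnegative total order on $\mathbb C^*$. So the left slope of $\log N$ is at most its right slope. Thus $\log N$ is convex and periodic in $\log\varrho$, hence constant. Scale $\varphi$ so that $N=1$. On every circle, all the $F_\gamma$ are then regular at $0$ and $\infty$.

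On an open annulus between consecutive nodal circles, the $F_\gamma$ are constants. They are the reductions of the constant Laurent coefficients of the $\psi_\gamma$. There $\varphi$ reduces to a nonzero circulant matrix, with eigenvalues

$$c_j=\sum_\gamma F_\gamma\gamma^j\qquad(j\in\mathbb Z/k).$$

These are not all zero, so $\varphi$ is not nilpotent. This proves (1).

The $c_j$ sum to zero. So $\varphi$ has two eigenvalues with distinct nonzero reductions.

**Step 2: crossing a nodal circle.** Let $c^-$ and $c^+$ be the sequences on the inner and outer adjacent annuli. They are computed from the values $F_\gamma(0)$ and $F_\gamma(\infty)$ on the circle. At a split node the $F_\gamma$ are constant, so $c^+=c^-$. We claim that at a glued node

$$c^+_{j+1}=c^-_j.\tag{6.2}$$

Equivalently, $F_\gamma(0)=\gamma F_\gamma(\infty)$ for every $\gamma$. Normalize the reduced node to be $(1,\zeta)$, with parameter $\lambda\in\mathbb P^1(\mathbb C)$.

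If $\lambda=0$, then (3.1) shows that each $F_\gamma$ is a multiple of $(z-1)/(\gamma z-1)$, and the claim follows. The case $\lambda=\infty$ is symmetric.

Let $\lambda\in\mathbb C^*$. The reduced operator preserves the space of Laurent polynomials with $v(1)=\lambda v(\zeta)$. It neither lowers the least exponent nor raises the greatest. So

$$z^j\bigl((1-\lambda\zeta^{j+1})-(1-\lambda\zeta^j)z\bigr)$$

is an eigenvector for each $j$. Comparing its two coefficients shows that $\Delta_j=c_j^--c^+_{j+1}$ vanishes, except possibly for two consecutive residues $j$ modulo $k$.

The identity band is zero, so $\sum_j\Delta_j=0$. The band $F_\zeta$ is a multiple of $(z-1)/(\zeta z-1)$, so $\sum_j\Delta_j\zeta^{-j}=0$. These two equations force $\Delta=0$, proving (6.2).

**Step 3: eigenvectors.** Let $n(\varrho)$ be an integer step function that increases by one at each glued nodal circle. By Step 2, the periodic sequence $C_j=c_{j+n(\varrho)}$ is independent of $\varrho$. Divide $\mathbb Z$ into maximal intervals on which $C$ is constant.

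Let $v\in H^0(Y,L)$ be an eigenvector whose eigenvalue reduces to $c$. Let $J_v(\varrho)$ be the slope of $\log|v|_\varrho$ minus $n(\varrho)$. On each circle, compare the lowest and highest terms in the reduction of the eigenvector equation. This gives $C_{J_v(\varrho)}=c$.

Since $v$ has no poles, its slope never decreases. So $J_v$ drops by at most one at a time, and it can never pass to a lower interval. On the other hand, (6.1) gives

$$J_v(\varrho/|Q|)=J_v(\varrho)+\deg E\le J_v(\varrho).$$

Hence $J_v$ stays in a single interval.

Apply this to eigenvectors $v,v'$ for the two eigenvalues found in Step 1. Their intervals are disjoint, so $J_v-J_{v'}$ has a constant nonzero sign. Then $|v/v'|_\varrho$ is strictly monotone. But $v/v'$ is a function on $Y$, so this norm is periodic. This contradiction proves (2). ∎

## 7. Proofs of Theorems C and D

Let $S\subset\operatorname{Bun}$ be smooth and locally closed. Suppose that, over a dense open subset of $H$, no conormal vector to $S$ is an obstruction. Then $u$ is transverse to $S$ there. By generic smoothness, $W^S(f)$ is empty or smooth of the expected codimension for general $f$.

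Since $\mathcal P$ has finite type, only finitely many of the strata below meet its image. Twisting by pullbacks reduces all degrees $d$ to finitely many.

### Proof of Theorem C

Conormal vectors to $S_\tau$ send each step of the Harder–Narasimhan filtration into the preceding step, so they are nilpotent. Theorem A or Proposition 6.1(1) therefore gives smoothness and the dimension.

The locus $W^\tau(f)$ is invariant under $f^*\operatorname{Pic}^0(B)$. If it is nonempty, then $g-|\tau|\ge h$.

Conversely, suppose $|\tau|\le g-h$. By Theorem B, the preimage of $\overline{S_\tau}$ is nonempty. Each of its components has codimension at most $|\tau|$, since $\operatorname{Bun}$ is smooth.

The preimage of $\overline{S_\tau}\smallsetminus S_\tau$ has larger codimension. In case (1) this follows from Theorem A. In case (2), the boundary lies in strata with strictly higher polygons. These have larger codimension, because for $h=1$ the number $|\tau|$ is twice the area between the polygon and its chord.

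Hence $W^\tau(f)$ is dense in the preimage of $\overline{S_\tau}$. ∎

### Proof of Theorem D

On an elliptic curve the Harder–Narasimhan filtration splits. Write $E=E_+\oplus E_0\oplus E_-$ according to the signs of the slopes. Let $S_{\tau,m}\subset S_\tau$ be the locus where $h^0(E_0)=m$.

Since $E_0$ is semistable of degree zero, the evaluation maps of $E_0$ and $E_0^\vee$ are injective. So the Petri map

$$H^0(E_0)\otimes H^0(E_0^\vee)\to H^0(\operatorname{End}E_0)$$

is injective. The map $E\mapsto E_0$ from $S_\tau$ to the stack of semistable bundles is smooth. Therefore $S_{\tau,m}$ is smooth of codimension $|\tau|+m^2$. Its conormal vectors are sums of a strictly triangular endomorphism and an element of the image of the Petri map.

Every nonzero eigenvalue of such a vector occurs on $H^0(E_0)$. That space is a quotient of $H^0(E)$, so the eigenvalue occurs on $H^0(E)$. Also $\deg E=d-g+1\le0$. By Theorem A or Proposition 6.1(2), the preimage of $S_{\tau,m}$ is empty or smooth of dimension $g-|\tau|-m^2$.

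Both terms in the claimed formula decrease with $r$. So for the upper bound and for emptiness, it suffices to treat strata on which $h^0(E)=r+1$. Put

$$n=r+1,\qquad n'=g-d+r\ge n,$$

$$a=\deg E_+=n-m,\qquad b=-\deg E_-=n'-m.$$

Let $k_+$ and $k_0$ be the ranks of $E_+$ and $E_0$, so that $k_0\ge m$. Counting only pairs of summands whose slopes have different signs gives

$$|\tau|\ge ak+(b-a)k_++bk_0 .$$

If $a=0$, then $|\tau|+m^2\ge nn'$, and the stratum has dimension at most $\rho$.

If $1\le a\le n$, then $k_+\ge1$, and the dimension is at most

$$F(a)=\rho+a(n'-k)-(n'-n).$$

When $n'\le k$, we have $F(a)\le F(1)=\rho+n-k\le\rho$. When $n'>k$, the function $F$ is strictly increasing, and $F(n)=d-nk+1$. This proves the upper bound.

Suppose $\rho<0$ and the stratum is nonempty. Then $a\ge1$ and $n'>k$. If $a<n$, then $F(n)>F(a)\ge0$. If $a=n$, then $m=0$, and Theorem C shows that the stratum has dimension at least one. In both cases $F(n)\ge1$, that is, $d\ge nk$.

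It remains to prove the lower bounds. If $\rho\ge0$, the classical existence theorem gives $\dim W^r_d(C)\ge\rho$ [ACGH, Ch. V]. If $d\ge nk$, then $W^r_d(C)$ contains

$$f^*\operatorname{Pic}^{n}(B)+W^0_{d-nk}(C).$$

This locus has dimension $d-nk+1$. Otherwise $W^0_{d-nk}(C)$, and hence the ample divisor $W^0_{g-1}(C)$, would be invariant under translation by an elliptic curve. ∎

## References

[AB] M. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Philos. Trans. Roy. Soc. London A 308 (1983).

[AC] E. Arbarello, M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[BNR] A. Beauville, M. S. Narasimhan, S. Ramanan, *Spectral curves and the generalised theta divisor*, J. Reine Angew. Math. 398 (1989).

[Bu] G. Bujokas, *The Hurwitz space of covers of an elliptic curve $E$ and the Severi variety of curves in $E\times\mathbb P^1$*, arXiv:1409.0927.

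[CLV1] I. Coskun, E. Larson, I. Vogt, *Stability of Tschirnhausen bundles*, IMRN (2024).

[CLV2] I. Coskun, E. Larson, I. Vogt, *Generic Beauville's conjecture*, Forum Math. Sigma 12 (2024).

[CPJ1] K. Cook-Powell, D. Jensen, *Components of Brill–Noether loci for curves with fixed gonality*, arXiv, 2019.

[CPJ2] K. Cook-Powell, D. Jensen, *Tropical methods in Hurwitz–Brill–Noether theory*, Adv. Math. 398 (2022).

[DP] A. Deopurkar, A. Patel, *Vector bundles and finite covers*, arXiv:1608.01711.

[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[GHS] T. Graber, J. Harris, J. Starr, *A note on Hurwitz schemes of covers of a positive genus curve*, arXiv:math/0205056.

[GK] D. Gabai, W. Kazez, *The classification of maps of surfaces*, Invent. Math. 90 (1987).

[HS] J. Heinloth, A. Schmitt, *The cohomology rings of moduli stacks of principal bundles over curves*, Doc. Math. 15 (2010).

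[JP] D. Jensen, S. Payne, *Tropical independence I: Shapes of divisors and a proof of the Gieseker–Petri theorem*, Algebra Number Theory 8 (2014).

[JR] D. Jensen, D. Ranganathan, *Brill–Noether theory for curves of a fixed gonality*, Forum Math. Pi 9 (2021).

[Ke] M. Kemeny, *Betti numbers of curves and multiple-point loci*, J. Pure Appl. Algebra 226 (2022).

[KL] A. L. Knutsen, M. Lelli-Chiesa, *Pencils on general covers of an elliptic curve*, arXiv:2401.03519.

[La] H. Larson, *A refined Brill–Noether theory over Hurwitz spaces*, Invent. Math. 224 (2021).

[LLV] E. Larson, H. Larson, I. Vogt, *Global Brill–Noether theory over the Hurwitz space*, Geom. Topol. 29 (2025).

[Pf] N. Pflueger, *Brill–Noether varieties of $k$-gonal curves*, Adv. Math. 312 (2017).

[Vo] I. Vogt, *Recent advances in Brill–Noether theory and the geometry of Brill–Noether curves*, arXiv:2602.03660.
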